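\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm,top=25mm,bottom=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{\bfseries An elementary proof of the strong\\ Erd\H{o}s--Frankl--F\"uredi cover-free conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3.5em}
\begin{abstract}
In an $r$-cover-free family, no member can be covered by $r$ or fewer of the others. Erd\H{o}s, Frankl and F\"uredi conjectured that such a family on $n$ points can have more than $n$ members only if $n\ge(r+1)^2$. Hu and Zhang recently proved this with the help of Stehl\'ik's theorem on critical hypergraphs. We give a short self-contained proof that needs no structural theorem. Its only tools are the linear dependence of any $m+1$ vectors in $\mathbb R^m$ and the inequality $a+b\ge2\sqrt{ab}$.
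\end{abstract}

\section{Introduction}

Let $n$ and $r$ be positive integers, and write $[n]=\{1,\ldots,n\}$. We call a family $\mathcal F$ of nonempty subsets of $[n]$ \emph{$r$-cover-free} if no $A\in\mathcal F$ lies in the union of $r$ or fewer members of $\mathcal F\setminus\{A\}$. Such families were introduced as superimposed codes by Kautz and Singleton~\cite{KS}, and were taken up in extremal set theory by Erd\H{o}s, Frankl and F\"uredi~\cite{EFF82,EFF85}. The $n$ singletons always form an example, and the first value of $n$ at which a larger example exists is denoted by
\[
T(r)=\min\bigl\{n:\text{some $r$-cover-free family }\mathcal F\subseteq2^{[n]}\text{ has }|\mathcal F|>n\bigr\}.
\]

A classical result of Bassalygo (see~\cite{DR}) states that $T(r)\ge\binom{r+2}{2}$. In the other direction, affine planes give $T(r)\le q^2$ for each prime power $q>r$. This construction led Erd\H{o}s, Frankl and F\"uredi~\cite{EFF85} to a conjecture with an asymptotic form, $T(r)=(1+o(1))r^2$, and a strong form, $T(r)\ge(r+1)^2$. They announced the strong form for $r\le3$, and the cases $r=4$ and $r=5$ are due to Huang and Hwang~\cite{HH} and to Chen and Hwang~\cite{CH}, respectively. For arbitrary $r$, Shangguan and Ge~\cite{SG} obtained $T(r)\ge\frac{15+\sqrt{33}}{24}r^2$ from a count of the pairs of points that belong to a single member. Huang and Liu~\cite[Theorem~1.2]{HL} brought further pairs into this count and reached $T(r)\ge r^2+r+2$, which gives the asymptotic form.

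The strong form was then established by Hu and Zhang~\cite[Theorem~1.1]{HZ}. They take a linear dependence among the members of the family and use its coefficients as weights in a covering inequality~\cite[Lemma~2.2]{HZ}. The difficulty lies in that inequality. To prove it, they pass to a downward closure, show that a minimal counterexample is critical, and examine an auxiliary graph. When the graph is connected they invoke, as Huang and Liu did, a theorem of Stehl\'ik~\cite{Stehlik} that generalizes Gallai's theorem on colour-critical graphs with connected complements. When it is not, they renormalize the weights on each component and apply the Cauchy--Schwarz inequality. The purpose of this paper is to prove their theorem without any of this structural analysis.

\begin{theorem}[Hu and Zhang~\cite{HZ}]\label{thm:main}
The bound $T(r)\ge(r+1)^2$ holds for all positive integers $r$.
\end{theorem}

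As observed in~\cite{HL,HZ}, this bound determines $T(r)$ for infinitely many $r$.

\begin{corollary}\label{cor:exact}
For each prime power $q$, we have $T(q-1)=q^2$.
\end{corollary}

We keep from~\cite{HZ} the reduction to a covering inequality, the use of reciprocal weighted degrees, and the double count~\eqref{eq:count}. The new part is the proof of the inequality. We put it in an additive form and use induction on the number of sets. If there are more sets than points, a linear dependence lets us discard a set. Otherwise, averaging finds a set that pays for its own place in the cover. The first of these steps is the usual argument for Carath\'eodory's theorem, and alternating it with a greedy choice is the familiar scheme of iterative rounding; see, for example,~\cite{BF,Furedi,LRS}. Additive bounds of a similar shape for transversals of uniform hypergraphs appear in the work of Chv\'atal and McDiarmid~\cite{CM}. None of these results is assumed below.

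Section~\ref{sec:additive} contains the covering inequality and its proof. Theorem~\ref{thm:main} and Corollary~\ref{cor:exact} are deduced in Section~\ref{sec:main}.

\section{An additive covering inequality}\label{sec:additive}

We first fix some notation. A \emph{weighted family} is a finite family $\mathcal H$ of finite sets together with a real number $w_S\ge0$ for each $S\in\mathcal H$. Its \emph{total weight} is $w(\mathcal H)=\sum_{S\in\mathcal H}w_S$, and the \emph{degree} of a point $x$ is $d(x)=\sum_{S\in\mathcal H:\,x\in S}w_S$. If all points of a set $X$ have positive degree, the \emph{cost} of $X$ is $c(X)=\sum_{x\in X}1/d(x)$. For such a set $X$, exchanging the order of summation gives
\begin{equation}\label{eq:count}
\sum_{S\in\mathcal H}w_S\,c(S\cap X)=\sum_{x\in X}\frac{d(x)}{d(x)}=|X|.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\mathcal H$ be a weighted family, and let $X$ be a set of points of positive degree. Then $X$ lies in the union of at most $\frac12\bigl(w(\mathcal H)+c(X)\bigr)$ members of $\mathcal H$.
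\end{lemma}

\begin{proof}
We use induction on $|\mathcal H|$. If $X$ is empty, as it must be when $\mathcal H$ is empty, then no members are needed. So let $X\ne\emptyset$, and compare $|\mathcal H|$ with $|X|$.

\medskip
\noindent\textbf{Case 1.} $|\mathcal H|>|X|$.

A homogeneous linear system with more unknowns than equations has a nonzero solution. After changing its sign if necessary, we obtain real numbers $t_S$, $S\in\mathcal H$, not all zero, with
\begin{equation}\label{eq:dependence}
\sum_{S\ni x}t_S=0\quad\text{for all }x\in X,
\qquad\text{and}\qquad
\sum_{S}t_S\ge0.
\end{equation}
In particular, some $t_S$ is positive. Let $\varepsilon=\min\{w_S/t_S:t_S>0\}\ge0$, and let $B$ attain this minimum. The new weights $w_S-\varepsilon t_S$ are nonnegative. By~\eqref{eq:dependence}, they give each point of $X$ the same degree as before, and their total is at most $w(\mathcal H)$. Since $B$ now has weight zero, the induction hypothesis applies to $\mathcal H\setminus\{B\}$ and $X$ with the new weights, and it yields the required cover.

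\medskip
\noindent\textbf{Case 2.} $|\mathcal H|\le|X|$.

The left side of~\eqref{eq:count} has at most $|X|$ terms, so $w_B\,c(B\cap X)\ge1$ for some $B\in\mathcal H$. Hence
\[
w_B+c(B\cap X)\ge2\sqrt{w_B\,c(B\cap X)}\ge2.
\]
Removing $B$ from $\mathcal H$ does not change the degree of any point of $X\setminus B$. By induction, $X\setminus B$ is therefore covered by at most
\[
\tfrac12\bigl(w(\mathcal H)-w_B+c(X)-c(B\cap X)\bigr)
\le\tfrac12\bigl(w(\mathcal H)+c(X)\bigr)-1
\]
members of $\mathcal H\setminus\{B\}$. Together with $B$, these members cover $X$.
\end{proof}

Although we shall not need this, the inequality of Hu and Zhang~\cite[Lemma~2.2]{HZ} follows by scaling. Let $k$ be the least number of members that cover a nonempty set $X$ as above. After all weights are multiplied by $k/w(\mathcal H)$, Lemma~\ref{lem:cover} reads $2k\le k+w(\mathcal H)c(X)/k$, which is their bound $k^2\le w(\mathcal H)c(X)$. Conversely, their bound implies Lemma~\ref{lem:cover}, since $2\sqrt{ab}\le a+b$.

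\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an $r$-cover-free family $\mathcal F\subseteq2^{[n]}$ with more than $n$ members. As in Case~1 above, choose real numbers $t_S$, $S\in\mathcal F$, not all zero, that satisfy~\eqref{eq:dependence} with $X=[n]$. Put
\[
\mathcal P=\{S\in\mathcal F:t_S>0\},\qquad
\mathcal N=\{S\in\mathcal F:t_S<0\},\qquad
w_S=|t_S|.
\]
The inequality in~\eqref{eq:dependence} shows that $\mathcal P\ne\emptyset$ and $w(\mathcal N)\le w(\mathcal P)$. Multiplying all the $t_S$ by a positive constant, we arrange that
\[
w(\mathcal N)\le w(\mathcal P)=\sqrt n.
\]
The equations in~\eqref{eq:dependence} say that each point has the same degree in $\mathcal P$ as in $\mathcal N$. This degree is positive on $U=\bigcup_{S\in\mathcal P}S$, so the two weighted families define the same cost $c$ on the subsets of $U$.

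Applying~\eqref{eq:count} to $\mathcal P$ and $U$, we get
\[
\sum_{S\in\mathcal P}w_S\,c(S)=|U|\le n.
\]
As $w(\mathcal P)=\sqrt n$, some $A\in\mathcal P$ has $c(A)\le\sqrt n$. By Lemma~\ref{lem:cover}, applied to $\mathcal N$ and $A$, the set $A$ is covered by at most $\frac12\bigl(w(\mathcal N)+c(A)\bigr)\le\sqrt n$ members of $\mathcal N$. Since $A\notin\mathcal N$ and $\mathcal F$ is $r$-cover-free, this cover has at least $r+1$ members. Thus $\sqrt n\ge r+1$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Theorem~\ref{thm:main} gives $T(q-1)\ge q^2$. For the reverse inequality, we recall the construction from~\cite{EFF85}. The plane $\mathbb F_q^2$ has $q^2+q$ lines, each of size $q$. A line meets any other line at most once, so at least $q$ other lines are needed to cover it. The lines therefore form a $(q-1)$-cover-free family on $q^2$ points with more than $q^2$ members, and $T(q-1)\le q^2$.
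\end{proof}

\section*{Declaration on the Use of AI}

This paper, including the proof of Lemma~\ref{lem:cover}, was produced by an AI system working from~\cite{HZ}.

\end{document}
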